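\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\eps}{\epsilon}
\newcommand{\hh}{\mathsf{h}}

\title{Approximation Schemes for Clustering in Disk Graphs\\ and in All Metrics of Polynomial Ball Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local search is a polynomial-time approximation scheme (PTAS) for $k$-median and $k$-means in doubling metrics [Friggstad, Rezapour, Salavatipour, FOCS'16] and in minor-free graphs [Cohen-Addad, Klein, Mathieu, FOCS'16]. Shortest-path metrics of geometric intersection graphs belong to neither family. For unit-disk graphs, Bandyapadhyay, Fomin and Inamdar [SoCG'23] obtained small coresets and an approximation scheme whose running time is exponential in $k$. They asked about disks of arbitrary radii and about surfaces.

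We prove that local search is a PTAS for $(k,z)$-clustering, with $k$ part of the input, in every disk graph, whether unweighted or Euclidean-weighted. The same holds for weighted intersection graphs of fat objects of arbitrary sizes, and on any fixed compact surface. All these metrics also have coresets of size $k\log^2k/\eps^{O(1)}$.

The results follow from one theorem about a new parameter of a metric space: the order $\hh(t)$ of the largest clique that can be drawn with chains of $t$ balls so that disjoint edges avoid each other. Local search is a PTAS whenever $\hh$ is polynomial, and even when $\hh(t)\le 2^{O(t^{0.49})}$. This includes both the doubling and the minor-free case. In contrast, $k$-median is APX-hard on a class with $\hh(t)\le 2^{O(t)}$. We also show that $\hh$ is polynomial exactly when the balls of the space have strongly sublinear approximate separators.
\end{abstract}

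\section{Introduction}

Center-based clustering is APX-hard in general metrics, and its coresets there must grow with the number of points. Much of the work on clustering therefore looks for structure in the metric that removes these two obstacles.

\medskip\noindent\textbf{$(k,z)$-clustering.} The input is a finite metric space $(X,d)$, a set of clients $P\subseteq X$, a set of facilities in $X$, and an integer $k$. The task is to choose a set $S$ of at most $k$ facilities that minimizes
\[\cost(S)=\sum_{p\in P}d(p,S)^z.\]
The exponent $z\ge1$ is a constant; $z=1$ gives $k$-median and $z=2$ gives $k$-means. Clients may have nonnegative weights, which we suppress in sums. An \emph{$\eps$-coreset} is a weighted point set whose cost is within a factor $1\pm\eps$ of the cost of $P$ for every set of $k$ centers.

\medskip\noindent\textbf{Local search.} The algorithm has a swap size $s$ and keeps a set $L$ of $k$ facilities. Suppose some set $S$ of at most $k$ facilities satisfies $|S\triangle L|\le s$ and $\cost(S)<(1-\eps/k)\cost(L)$. Then the algorithm moves to $S$, pads it to size $k$, and repeats. For fixed $s$ and $\eps$ it runs in polynomial time, and it uses nothing but distances.

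\medskip
Two classes of metrics are known to be good for this algorithm, for seemingly unrelated reasons. The analysis for doubling metrics uses packing bounds and random partitions \cite{FRS}. The analysis for minor-free graphs uses separators in a contracted Voronoi diagram \cite{CKM}. Neither applies to geometric intersection graphs, which contain large cliques and have unbounded doubling dimension.

Bandyapadhyay, Fomin and Inamdar \cite{BFI} made progress on unit-disk graphs by treating short distances as Euclidean and long distances through a planar spanner. They obtained coresets of size independent of $|P|$, and from them a $(1+\eps)$-approximation in time $2^{k\,\mathrm{polylog}\,k/\eps^{O(1)}}|X|^{O(1)}$. They left open disk graphs, unit-disk graphs on surfaces, and unit-ball graphs. With arbitrary radii there is no threshold between short and long distances: a large disk is adjacent to everything drawn under it, and this can happen at all scales at once. This leads to the question we study. \textsl{``Is there one property, shared by doubling metrics, minor-free graphs and geometric intersection graphs, that makes clustering easy for every $k$?''}

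\subsection{Our Results}

Balls are closed, and each comes with a specified center and radius. For $B=B(c,r)$ we write $B^{+\delta}=B(c,r+\delta)$. A \emph{chain} from $x$ to $y$ is a sequence
\[x=y_0,\ B_1,\ y_1,\ \dots,\ B_m,\ y_m=y\qquad(m\ge1)\]
in which each ball $B_i$ contains $y_{i-1}$ and $y_i$. The $y_i$ are the \emph{points} of the chain.

\begin{definition}[Ball clique]
Let $t$ be a positive integer. A \emph{$t$-shallow ball clique of order $h$} consists of a scale $R>0$, points $x_1,\dots,x_h$, and, for each pair $\{i,j\}$, a chain between $x_i$ and $x_j$ with at most $t$ balls, each of radius at most $R$. Two chains are \emph{independent} if their index pairs are disjoint. We require that for every ball $B$ of a chain, $B^{+R/t}$ contains no point of any independent chain.

Let $\hh(t)$ be the largest order of a $t$-shallow ball clique in $X$. A class of metrics has \emph{polynomial ball expansion} if there is a constant $a$ with $\hh(t)\le(2t)^a$ for all its members and all $t$.
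\end{definition}

Two points cut out by a ball form a Delaunay edge. A ball clique is thus a shallow clique in an approximate Delaunay graph. The function $\hh$ is nondecreasing and does not depend on how the metric is represented. Our main result is the following.

\begin{theorem}[Approximation scheme]\label{thm:ptas}
Fix $a>0$, $\gamma<1/2$ and $z\ge1$. For every sufficiently small $\eps>0$ there is an $s$ with the following property. In every finite metric space with $\hh(t)\le2^{at^\gamma}$ for all $t$, and for every $k$, local search with swap size $s$ returns a $(1+O(\eps))$-approximation for $(k,z)$-clustering. Under polynomial ball expansion, $s=(1/\eps)^{O(\eps^{-z-1})}$ suffices.
\end{theorem}

The same parameter controls coresets.

\begin{theorem}[Coresets]\label{thm:coreset}
In every class of polynomial ball expansion, an $\eps$-coreset for $(k,z)$-clustering of size $\eps^{-O(1)}k\log^2(2k)$ can be computed in randomized polynomial time.
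\end{theorem}

The hypothesis is easy to verify. Graphs below are connected and carry their shortest-path metrics, and points at distance zero are identified.

\begin{theorem}[Examples]\label{thm:examples}
Each of the following classes has polynomial ball expansion.
\begin{enumerate}
\item[(a)] Metrics of bounded doubling dimension.
\item[(b)] Edge-weighted graphs that exclude a fixed minor.
\item[(c)] Unweighted intersection graphs of disks of arbitrary radii, in a normed plane or on a complete Riemannian surface of bounded genus.
\item[(d)] Intersection graphs of fat objects of arbitrary sizes, with edge weights within a constant factor of the distances between centers. The objects may lie in the plane or on a complete Riemannian surface of bounded genus and bounded doubling dimension.
\item[(e)] Graphs with the Locally Euclidean and Planar Spanner properties of \cite{BFI}.
\end{enumerate}
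\end{theorem}

\begin{corollary}
In disk graphs and square graphs, either unweighted or with $\ell_p$ weights, $k$-median, $k$-means and facility location with uniform opening costs have a PTAS that does not need a geometric representation. These metrics have coresets of size $\eps^{-O(1)}k\log^2(2k)$. Both statements also hold for disk graphs on a fixed compact surface, either unweighted or with geodesic weights.
\end{corollary}

Facility location follows by trying every $k$. The corollary answers the questions of \cite{BFI} on disk graphs and on surfaces, and it replaces their exponential dependence on $k$ by a polynomial one. For unit-ball graphs in $\mathbb R^3$ the answer is negative (Section~\ref{sec:limits}).

\medskip\noindent\textbf{The role of the parameter.} Theorem~\ref{thm:ptas} fails for $\gamma=1$ unless $\mathrm P=\mathrm{NP}$ (Proposition~\ref{prop:hard}). Moreover, polynomial ball expansion is \emph{equivalent} to the existence of strongly sublinear separators for balls (Theorem~\ref{thm:iff}). This is a metric counterpart of the theorem of Dvo\v r\'ak and Norin \cite{DN} on graphs of polynomial expansion.

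\subsection{General overview of the methods}

To analyze local search, one splits the union $F$ of the local and the optimal solution into small parts and swaps one part at a time. A client whose two centers lie in different parts needs a substitute center. We prove a \emph{Division Theorem} that supplies these substitutes. Each part receives a few \emph{hubs}, and any ball that meets the part and its complement contains one of them after a $(1+\eps)$-dilation. The total number of hubs is a small fraction of $|F|$.

There is no sparse graph to which a known separator theorem could be applied, so we construct separators from the definition of $\hh$. First consider balls of radius at most $R$. Choose a few hubs, and join two points of $F$ if they lie in a ball that stays away from these hubs. If for some choice no small-radius neighborhood in this graph covers most of $F$, ball growing yields a separator. Otherwise the minimax theorem gives a distribution on short chains under which every point is rarely covered. Sampling from it produces a ball clique that is too large.

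Two more steps are needed. When separators are applied recursively, each one enlarges the balls slightly, so we let the enlargement depend on the size of the subproblem and make the total converge. Also, $\hh$ concerns one scale at a time, whereas clients live at all scales. We cut a net hierarchy of $F$ into bands of scales, at levels where few net points have close neighbors. The pieces obtained in the different bands then fit together as a forest.

\medskip\noindent\textbf{Related work.} The closest results are the two analyses of local search \cite{CKM,FRS}. Theorem~\ref{thm:ptas} contains both classes, although the swap size in \cite{CKM} is polynomial in $1/\eps$. Our way of paying for hubs, by setting aside isolated pairs and deleting a few optimal centers, is a purely metric version of the argument in \cite{CKM}. For Euclidean-weighted unit-disk graphs, Friggstad et al.\ \cite{FRSS} gave a quasi-polynomial scheme for facility location, which also allows nonuniform opening costs. The scatter-dimension framework \cite{Abbasi}, recently applied to fat-minor-free metrics \cite{FLMPP}, gives running times exponential in $k$. String graphs have planar emulators with constant distortion \cite{Davies,CCTZ}, and with distortion $1+\eps$ plus a polylogarithmic additive error \cite{CCTZ}. These guarantees are too weak for a PTAS. Coresets for unweighted disk graphs in the plane already follow from the VC-dimension bound of \cite{CGL} together with \cite{CDRSS}.

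Separator-based local search goes back to \cite{MR,CH}. It was applied to dominating set in disk graphs in \cite{GP} and to graphs of polynomial expansion in \cite{HQ}. Separators for Euclidean Voronoi diagrams appear in \cite{BH}. Our separator proof borrows ball growing from Plotkin, Rao and Smith \cite{PRS}, and the idea of sampling a forbidden pattern from a low-congestion flow from Korhonen and Lokshtanov \cite{KL}. Bonnet et al.\ \cite{BLPP} prove a related separator theorem for fat-minor-free graphs. The recursion follows Frederickson \cite{Fred}. The path-exchange arguments in Section~\ref{sec:apps} are of the kind used to bound the VC-dimension of balls \cite{BT,CGL}.

\section{Clustering from Divisions}

Throughout, $X$ is finite and satisfies the hypothesis of Theorem~\ref{thm:ptas}. Hidden constants may depend on $a,\gamma,z$. Our main technical result is the following.

\begin{theorem}[Division Theorem]\label{thm:division}
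For all $\eps,\phi\in(0,1/2]$ there is an $s$ such that every $F\subseteq X$ can be partitioned into parts $Q$, each with a set of hubs $Z_Q\subseteq F$, so that:
\begin{enumerate}
\item $|Q|+|Z_Q|\le s$ for every part, and $\sum_Q|Z_Q|\le\phi|F|$;
\item if $B(c,r)$ meets both $Q$ and $F\setminus Q$, then $B(c,(1+\eps)r)$ meets $Z_Q$.
\end{enumerate}
Under polynomial ball expansion, $s=(1/\eps)^{O(1/\phi)}$.
\end{theorem}

We prove it in Section~\ref{sec:division}. Here we derive the two algorithmic results.

\subsection{Proof of Theorem~\ref{thm:ptas}}

Let $L$ be the output of local search and $O$ an optimal solution, both of size $k$. Put $W=\cost(L)+\cost(O)$. For a client $p$, let $\ell(p)$ be a nearest point of $L$ and let $a_p=d(p,L)$.

\medskip\noindent\textbf{Isolated pairs.} For $o\in O$ let $D(o)=d(o,L)$. Call $o$ \emph{redundant} if another point of $O$ lies within distance $2D(o)/\eps$ of it. Let $q$ be the number of redundant centers.

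The balls $B(o,D(o)/\eps)$ around the other $k-q$ centers are pairwise disjoint, and each contains a point of $L$. Hence at most $q$ of them contain two or more points of $L$. If such a ball contains exactly one point $\ell\in L$, we call $(\ell,o)$ an \emph{isolated pair}. Each solution has the same number $m\le2q$ of non-isolated centers. A point of $L\cap O$ forms an isolated pair with itself.

\medskip\noindent\textbf{Deleting optimal centers.} Map each redundant $o$ to a nearest other center $\nu(o)\in O$. The graph of this map is $3$-colorable. So there is a set of at least $q/3$ redundant centers, none of which is mapped to another.

If $o$ is the optimal center of $p$, then $D(o)\le a_p+d(p,O)$. For redundant $o$ this gives
\[d(p,\nu(o))^z=O(\eps^{-z})\big(a_p^z+d(p,O)^z\big).\]
Summed over all clients of redundant centers, this is $O(\eps^{-z})W$. From the chosen set, delete the $q'=\lfloor\eps^{z+1}q/3\rfloor$ centers with the smallest contributions, and send their clients to $\nu(o)$. Let $o(p)$ be the center now assigned to $p$, and let $b_p=d(p,o(p))$. Then
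\begin{equation}\label{eq:delete}
\sum_pb_p^z\le\cost(O)+O(\eps)W.
\end{equation}

Let $(\ell,o)$ be an isolated pair. We claim that
\begin{equation}\label{eq:isolated}
\text{if exactly one of $\ell(p)=\ell$ and $o(p)=o$ holds, then } d(\ell,o)\le\eps(a_p+b_p).
\end{equation}
Note that $d(\ell,o)=D(o)$. If $o(p)=o$, then $a_p+b_p\ge d(o,\ell(p))>D(o)/\eps$. If $\ell(p)=\ell$, then $D(o)+a_p+b_p\ge d(o,o(p))>2D(o)/\eps$. Both cases give the claim.

\medskip\noindent\textbf{The swaps.} Let $F$ consist of the $m$ non-isolated centers of $L$ and the $m-q'$ remaining non-isolated centers of $O$. If $q'=0$, then $|F|=O(\eps^{-z-1})$, and we take $F$ as a single part without hubs. Otherwise $q'\ge\eps^{z+1}|F|/24$, and we apply Theorem~\ref{thm:division} with $\phi=\eps^{z+1}/24$. In both cases there are at most $q'$ hubs in total. Let $s_1$ bound $|Q|+|Z_Q|$. The integers
\[e(Q)=|Q\cap O|+|Z_Q|-|Q\cap L|\]
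lie in $[-s_1,s_1]$ and have a nonpositive sum.

We can arrange the parts in groups of at most $2s_1+1$, each with a nonpositive sum. To see this, add dummy entries $+1$ until the total is zero. A zero-sum list of integers in $[-s_1,s_1]$ can be ordered greedily so that all partial sums stay in that range. If it has more than $2s_1+1$ entries, two partial sums coincide, and the list splits into two zero-sum lists. Repeat, and then drop the dummies.

Each group defines a swap. It closes the centers of $L$ in its parts, and then opens the centers of $O$ in its parts and all their hubs. Each isolated pair $(\ell,o)$ defines the swap that replaces $\ell$ by $o$. There are at most $2k$ swaps. Each gives a solution with at most $k$ facilities that differs from $L$ in at most $s=s_1(2s_1+1)$ elements. By local optimality, the cost changes of all the swaps sum to at least $-2\eps\,\cost(L)$.

\medskip\noindent\textbf{The change for one client.} Let $\sigma_1$ be the swap to which $\ell(p)$ belongs, and $\sigma_2$ the one to which $o(p)$ belongs. Only $\sigma_1$ can increase the cost of $p$. If $\sigma_1=\sigma_2$, the total change for $p$ is at most $b_p^z-a_p^z$.

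Suppose $\sigma_1\ne\sigma_2$. After $\sigma_2$, the client has a center within distance $\min(a_p,b_p)$. After $\sigma_1$, it has a center within distance $(1+2\eps)\max(a_p,b_p)$, by one of three cases.
\begin{itemize}
\item If $\ell(p)$ is isolated, its partner is opened, and \eqref{eq:isolated} applies.
\item If $o(p)$ is isolated and $\ell(p)$ is not, the partner of $o(p)$ stays open, and \eqref{eq:isolated} applies.
\item Otherwise $B(p,\max(a_p,b_p))$ contains $\ell(p)$ and $o(p)$, which lie in different parts of $F$. Its $(1+\eps)$-dilation contains a hub of the part of $\ell(p)$, and $\sigma_1$ opens this hub.
\end{itemize}
So the total change for $p$ is at most
\[\min(a_p,b_p)^z+(1+2\eps)^z\max(a_p,b_p)^z-2a_p^z\le b_p^z-a_p^z+O(\eps)(a_p^z+b_p^z).\]
Summing over $p$ and using \eqref{eq:delete} gives $-2\eps\,\cost(L)\le\cost(O)-\cost(L)+O(\eps)W$. Hence $\cost(L)\le(1+O(\eps))\cost(O)$. \qed

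\subsection{Proof of Theorem~\ref{thm:coreset}}

The following lemma is used both here and in the separator proof.

\begin{lemma}\label{lem:sandwich}
For every set $Y$ of $n\ge2$ points, every $R>0$ and every $t$, there is a family $\mathcal S$ of $\exp(O(\hh(t)\log^2n))$ subsets of $Y$ with the following property. For each ball $B$ of radius at most $R$, some $S\in\mathcal S$ satisfies $B\cap Y\subseteq S\subseteq B^{+R/t}$.
\end{lemma}
\begin{proof}
Associate with $B$ the partial function on $Y$ that is $1$ on $B$, is $0$ outside $B^{+R/t}$, and is undefined elsewhere. Suppose these functions realize every $0/1$ pattern on a set $Y'$. Then the patterns with two ones form a ball clique on $Y'$ with one ball per chain, so $|Y'|\le\hh(t)$. Alon, Hanneke, Holzman and Moran \cite{AHHM} proved that for a class of partial functions of VC-dimension $v$ on $n$ points, there are $n^{O(v\log n)}$ total functions such that each partial function extends to one of them.
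\end{proof}

Let $Y$ be a set of clients and $A$ a solution. Put $a_p=d(p,A)$ and $\kappa=10z/\eps$. A set $C\subseteq X$ is an \emph{$A$-approximate centroid set} if for every set $S$ of $k$ centers there is a set $\tilde S\subseteq C$ of at most $k$ centers such that
\[|d(p,S)^z-d(p,\tilde S)^z|\le\frac{\eps}{z\log(z/\eps)}\big(d(p,S)^z+a_p^z\big)\]
for all $p\in Y$ with $\min(d(p,S),d(p,\tilde S))\le\kappa a_p$.

\begin{proposition}[\cite{CSS,BJKW}; see {\cite[Proposition 1 and the proof of Theorem 3]{BFI}}]\label{prop:css}
Suppose that for all $Y$, $A$ and $\eps$ there is such a set with $\log|C|\le\eps^{-O(1)}\log^2(2|Y|)$. Then $\eps$-coresets of size $\eps^{-O(1)}k\log^2(2k)$ can be computed in randomized polynomial time.
\end{proposition}

We construct $C$. Let $\theta=\eps^{O(1)}$ be small and let $t=\lceil4\kappa^2/\theta^2\rceil$. Call $p\in Y$ \emph{relevant} to $x\in X$ if $d(p,x)\le\kappa a_p$. The points with no relevant client form one class.

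For any other $x$, let $p^*$ be a relevant client that minimizes $a_p$, and let $r=a_{p^*}$. If $r=0$, then $x=p^*$ forms its own class. Otherwise set $\eta=\theta r/2$ and $R=t\eta$, and fix the family of Lemma~\ref{lem:sandwich} for $Y,R,t$. The class of $x$ records $p^*$ and a member of this family for each of the balls $B(x,j\eta)$, $1\le j\le t$. Let $C$ contain one representative of every class. Then $\log|C|=O(t\,\hh(t)\log^2(2|Y|))$, as required.

Let $\tilde x$ represent $x$, and let $p$ be relevant to $x$ or to $\tilde x$. We claim that $|d(p,x)-d(p,\tilde x)|\le\theta a_p$. We may assume $r>0$, and we have $a_p\ge r$. If $\kappa a_p\le R$, the recorded sets show that the two distances differ by at most $2\eta\le\theta a_p$. Otherwise they differ by at most $d(x,\tilde x)\le2\kappa r\le\theta a_p$.

Replacing each center of $S$ by its representative therefore gives $|d(p,S)-d(p,\tilde S)|\le\theta a_p$ whenever one of the two distances is at most $\kappa a_p$. The $z$-th powers then differ by at most $z(\kappa+1)^{z-1}\theta a_p^z$. This is small enough for a suitable $\theta=\eps^{O(1)}$, and Proposition~\ref{prop:css} completes the proof. \qed

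\section{Proof of the Division Theorem}\label{sec:division}

\subsection{Separators for Balls}

Let $F$ be a list of $n\ge2$ points, with repetitions allowed. An \emph{$(R,\delta)$-separator} of $F$ consists of a partition $F=F_1\cup F_2$ with $|F_1|,|F_2|\ge n/20$ and a set $Z\subseteq F$. We require that $B^{+\delta}$ meets $Z$ for every ball $B$ of radius at most $R$ that meets both $F_1$ and $F_2$. Its \emph{size} is $|Z|$.

\begin{lemma}\label{lem:sep}
Let $0<\delta\le R$ and let $T$ be a positive integer. Put $t=\max(2T,\lceil4R/\delta\rceil)$ and $h=\hh(t)+1$. Then $F$ has an $(R,\delta)$-separator of size
\[O\Big(h^5t^2\log^2n+\frac{n\log n}{T}\Big).\]
\end{lemma}
\begin{proof}
We may assume $T\ge2\ln n$, since otherwise $Z=F$ works. Let $m=4h^4t^2$ and $m'=Cmh\log^2n$ for a large constant $C$. For $Z_0\subseteq F$, call a ball $B$ \emph{free} if its radius is at most $R$ and $B^{+\delta}$ misses $Z_0$. Let $D(Z_0)$ be the graph on $F$ in which two points are adjacent if a free ball contains both.

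\medskip\noindent\textbf{Case 1.} \emph{For some $Z_0$ with $|Z_0|\le m'$, every vertex of $D(Z_0)$ has at most $0.9n$ vertices within $T$ hops.}

Start with $F_1=\emptyset$ and $Z=Z_0$. While $|F_1|<n/20$, run breadth-first search in $D(Z_0)-F_1$ from any vertex. Since $(1+2\ln n/T)^T\ge n$, one of the layers $1,\dots,T$ has at most $2\ln n/T$ times as many vertices as all earlier layers together. Move that layer and the earlier ones to $F_1$, and add that layer to $Z$.

Each round moves at most $0.9n$ points, so in the end $n/20\le|F_1|\le19n/20$. Also $|Z|\le m'+2n\ln n/T$. Every edge of $D(Z_0)$ that leaves $F_1$ has an end in $Z$. So a ball of radius at most $R$ that meets both sides either is not free or contains a point of $Z$. This is the required separator.

\medskip\noindent\textbf{Case 2.} \emph{Otherwise.} We construct a $t$-shallow ball clique of order $h$, which is a contradiction.

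A \emph{routing} consists of a set $U\subseteq F$ with $|U|>0.9n$ and a chain from $u$ to $v$ for every $(u,v)\in U^2$. The chains have their points in $F$ and use at most $t$ balls, each of radius at most $R$. A chain \emph{covers} $x$ if $x\in B^{+\delta/2}$ for one of its balls $B$. The \emph{load} of a routing at $x\in F$ is $n^{-2}$ times the number of pairs whose chain covers $x$.

Let $\xi$ be any probability distribution on $F$. Call a ball $B$ of radius at most $R$ \emph{heavy} if $\xi(B^{+\delta/2})>1/m$. Apply Lemma~\ref{lem:sandwich} with radius $2R$, noting that $2R/t\le\delta/2$. It gives $\exp(O(h\log^2n))$ sets such that, for every $B$, one of them lies between $B^{+\delta/2}\cap F$ and $B^{+\delta}$. With positive probability, $\lfloor m'\rfloor$ independent samples from $\xi$ hit all those sets that have measure greater than $1/m$. So there is a set $Z_0$ with $|Z_0|\le m'$ for which no free ball is heavy.

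Since Case 1 fails, some vertex of $D(Z_0)$ has a set $U$ of more than $0.9n$ vertices within $T$ hops. Any two points of $U$, equal or not, are joined by a chain of at most $2T\le t$ free balls. Each such chain covers a set of measure at most $t/m$. So for every $\xi$ there is a routing whose $\xi$-average load is at most $t/m$. There are finitely many load vectors. By the minimax theorem, there is a random routing whose expected load is at most $t/m$ at \emph{every} $x\in F$.

Let $F_0$ be the set of points that belong to $U$ with probability at least $3/4$. By Markov's inequality, $|F_0|\ge0.6n$. Any $u,v\in F_0$ both belong to $U$ with probability at least $1/2$. Let $\mathcal W_{uv}$ be the distribution of their chain conditioned on this event. If $u,v$ are independent and uniform in $F_0$, then a chain drawn from $\mathcal W_{uv}$ covers any fixed $x\in F$ with probability at most
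\[2\,(n/|F_0|)^2\,t/m\le6t/m.\]

Choose $x_1,\dots,x_h$ independently and uniformly from $F_0$. Given these, draw a chain from $\mathcal W_{x_ix_j}$ independently for each $i<j$. Chains with disjoint index pairs are independent random objects, and each has at most $t+1$ points. The probability that some chain covers a point of a chain with a disjoint index pair is therefore at most
\[\frac{h^4}{4}\cdot(t+1)\cdot\frac{6t}{m}<1.\]
Since $R/t\le\delta/2$, some outcome is a $t$-shallow ball clique of order $h$.
\end{proof}

\subsection{Recursive Decomposition at One Scale}

A \emph{network} on a set $F$ is a finite graph whose nodes are placed at points of $F$. Several nodes may share a point. One node at each $x\in F$ is the \emph{terminal} of $x$. Some edges are designated as \emph{cut edges}, and the components that remain after deleting them are the \emph{cells}. The network \emph{links $B$ inside $B'$} if any two terminals placed in $B$ are joined by a path whose nodes are all placed in $B'$. This path may use cut edges.

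\begin{lemma}\label{lem:single}
For all $\kappa\ge2$ and $\phi\in(0,1)$ there is an $s_0$ such that the following holds whenever $1\le R/\delta\le\kappa$. Every $F\subseteq X$ has a network with at most $\phi|F|$ cut edges and at most $s_0$ nodes per cell that links every ball $B$ of radius at most $R$ inside $B^{+\delta}$. Under polynomial ball expansion, $s_0=\kappa^{O(1)}e^{O(1/\phi)}$.
\end{lemma}
\begin{proof}
Fix $\zeta>0$ with $(2+\zeta)\gamma<1$; in the polynomial case take $\zeta=1$. Let $n=|F|$. If $n\le s_0$, take the complete graph on $F$, with no cut edges.

Otherwise put $\delta_n=\delta/\log^{1+\zeta}n$, and apply Lemma~\ref{lem:sep} with radius $2R$, slack $\delta_n$ and $T=\lceil\log^{2+\zeta}n\rceil$. Here $t=O(\kappa\log^{2+\zeta}n)$, so $\hh(t)=n^{o(1)}$. For large $s_0$ the separator therefore satisfies
\[|Z|=O(n/\log^{1+\zeta}n)\qquad\text{and}\qquad|Z|\le n/100.\]
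In the polynomial case $\hh(t)\le(\kappa\log n)^{O(1)}$, and $s_0\ge\kappa^{O(1)}$ is enough for this.

Recursively build disjoint networks on $F_1\cup Z$ and on $F_2\cup Z$. For each $y\in Z$, join its two terminals by a cut edge. The terminal of $x\in F_i$ is its terminal in the $i$-th network.

Each subproblem has at most $0.96n$ points. So along any branch of the recursion, the sizes $n_j>s_0$ satisfy
\begin{equation}\label{eq:sum}
\sum_j\frac1{\log^{1+\zeta}n_j}=O(\log^{-\zeta}s_0).
\end{equation}
A split multiplies the total size by $1+|Z|/n$ and adds one cut edge for each new node. By induction the network has at most $n\exp(O(\log^{-\zeta}s_0))$ nodes. For large $s_0$ it thus has at most $\phi n$ cut edges. When $\zeta=1$, this needs only $s_0\ge e^{O(1/\phi)}$.

Let $\sigma$ be the largest sum of the slacks $\delta_{n_j}$ along a branch. By \eqref{eq:sum}, $\sigma\le\delta\le R$ for large $s_0$. We show by induction that every ball $B$ of radius at most $2R-\sigma$ is linked inside $B^{+\sigma}$. If $B\cap F$ lies in one side, use the network of that side. Otherwise $B^{+\delta_n}$ contains some $y\in Z$. Both subnetworks link $B^{+\delta_n}$ inside $B^{+\sigma}$, and the cut edge at $y$ joins them.
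\end{proof}

\subsection{Combining the Scales}

We now prove Theorem~\ref{thm:division}. Let $n=|F|\ge2$, and put
\[\lambda=10/\eps,\qquad J=\lceil16/\phi\rceil,\qquad\phi_0=\phi/48.\]

\medskip\noindent\textbf{Nets.} Define sets $M_i$ for $i\in\mathbb Z$ as follows. If $\lambda^i$ is below the minimum distance in $F$, let $M_i=F$. In general, $M_{i+1}$ is a maximal subset of $M_i$ with pairwise distances greater than $\lambda^{i+1}$. The parent of $x\in M_i$ is a nearest point of $M_{i+1}$. A point is within distance $2\lambda^i$ of its ancestor in $M_i$.

Call $u\in M_i$ \emph{crowded at level $i$} if another point of $M_i$ lies within distance $\lambda^{i+2}/2$ of it. If a crowded point survives in $M_{i+2}$, its witness does not, and distinct survivors have distinct witnesses. So at most $2(|M_i|-|M_{i+2}|)$ points are crowded at level $i$, and these numbers sum to at most $4n$.

Choose a residue $j$ modulo $J$ whose levels have at most $4n/J$ crowded points in total. Put $\rho_b=\lambda^{j+bJ}$ and $N_b=M_{j+bJ}$. We use the \emph{bands} $b_0\le b\le b_1$, where $2\lambda\rho_{b_0}$ is below the minimum distance in $F$ and $\rho_{b_1}$ exceeds the diameter of $X$. A crowded point of $N_b$ always means one that is crowded at level $j+bJ$.

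\medskip\noindent\textbf{The network.} Partition $N_b$ into \emph{groups}. Each uncrowded $u\in N_{b+1}$ has its own group, consisting of its descendants in $N_b$. All remaining points of $N_b$ form one more group.

Let $R_b=2\lambda\rho_{b+1}$. A ball of radius at most $R_b$ meets at most one group. Indeed, two points of $N_b$ in such a ball have ancestors in $N_{b+1}$ at distance at most $(4\lambda+4)\rho_{b+1}\le\lambda^2\rho_{b+1}/2$. These ancestors are equal, or both are crowded.

Apply Lemma~\ref{lem:single} to each group, with radius $R_b$, slack $\rho_b$ and parameter $\phi_0$. The ratio $\kappa=2\lambda^{J+1}$ is the same for all bands, and so is $s_0$. For $b<b_1$ and $u\in N_{b+1}$, join the terminals of $u$ in bands $b$ and $b+1$ by an \emph{upward edge}. Make it a cut edge if $u$ is crowded. The terminals of the whole network are those of band $b_0$.

\begin{lemma}\label{lem:link}
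The network links every ball $B(c,r)$ inside $B(c,(1+\eps)r)$.
\end{lemma}
\begin{proof}
We may assume that the ball contains two points of $F$ and that $r$ is at most the diameter of $X$. Then $\lambda\rho_b<r\le\lambda\rho_{b+1}$ for some band $b$. Let $x\in F\cap B(c,r)$, and write $x_\beta$ for its ancestor in $N_\beta$.

For $b_0\le\beta<b$, both $x_\beta$ and $x_{\beta+1}$ lie in $B(x_{\beta+1},2\rho_{\beta+1})$. Their terminals in band $\beta$ are therefore joined through nodes within $3\rho_{\beta+1}$ of $x_{\beta+1}$, and hence within $5\rho_b$ of $x$. Using upward edges, we reach the terminal of $x_b$ in band $b$.

All these ancestors $x_b$ lie in $B(c,r+2\rho_b)$, which has radius at most $R_b$. So they belong to one group and are joined inside $B(c,r+3\rho_b)$. Every node we used lies in $B(c,r+5\rho_b)$, and $5\rho_b<5r/\lambda\le\eps r$.
\end{proof}

\noindent\textbf{Counting cut edges.} A group with one point needs no cut edge. Let $g(u)$ be the number of descendants in $N_b$ of a point $u\in N_{b+1}$. Over all bands, $\sum_u(g(u)-1)\le n$. Since $g\le2(g-1)$ for $g\ge2$, the groups with at least two points have total size at most $2n+4n/J\le6n$. So far there are at most $6\phi_0n+4n/J\le n$ cut edges.

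\medskip\noindent\textbf{Bounding the cells.} Call the cells of the group networks \emph{blocks}. A block has at most one uncut upward edge leaving it. This is because the group of an uncrowded point has only one upward edge, and all upward edges of the remaining group are cut. Thus the uncut upward edges make the blocks into a rooted forest, in which each block has at most $s_0$ children.

The \emph{weight} of a block is the number of its nodes that are terminals of the whole network or ends of cut edges. Each weight is at most $s_0$, and the weights sum to at most $3n$. Process the forest from the leaves. The \emph{accumulated weight} of a block is its own weight, plus $1$ for each child whose upward edge has just been cut, plus the accumulated weights of its other children. If this number is at least $1/\phi_0$, make the upward edge of the block, if there is one, a cut edge.

Every accumulated weight is at most $s_0+s_0/\phi_0$. If $w$ edges are cut in this pass, then $w/\phi_0\le3n+w$, so $w\le6\phi_0n$. The total number of cut edges is now at most $12\phi_0n+4n/J\le\phi n/2$.

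For each final cell that contains a terminal, let $Q$ be the set of points whose terminals it contains. Let $Z_Q$ be the set of positions of its nodes that are ends of cut edges. Then $\sum_Q|Z_Q|\le\phi n$ and $|Q|+|Z_Q|=O(s_0/\phi_0)$. In the polynomial case this is $(1/\eps)^{O(1/\phi)}$.

Finally, suppose $B(c,r)$ meets $Q$ and $F\setminus Q$. By Lemma~\ref{lem:link}, a path inside $B(c,(1+\eps)r)$ leaves the cell of $Q$. Its first cut edge starts at a node placed at a point of $Z_Q$. This proves Theorem~\ref{thm:division}. \qed

\section{Applications to Geometric Intersection Graphs}\label{sec:apps}

We prove Theorem~\ref{thm:examples}. Fix a $t$-shallow ball clique of order $h\ge4$ and scale $R$, and put $\sigma=R/t$.

\begin{observation}\label{obs:spread}
For $i\ne j$ we have $\sigma<d(x_i,x_j)\le2t^2\sigma$.
\end{observation}

The upper bound comes from the chain between the two points. The lower bound holds because they lie on independent chains. The packing bound in doubling dimension $D$ now gives $h\le(2t)^{O(D+1)}$, which proves (a).

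In a graph, replace each step $y_{i-1},B_i,y_i$ of a chain by shortest paths from the center of $B_i$ to $y_{i-1}$ and to $y_i$. Call these paths \emph{spokes}, and call the resulting walk the \emph{trace} of the chain. A trace has length at most $2t^2\sigma$.

\begin{lemma}\label{lem:trace}
Traces of independent chains are at distance greater than $\sigma$.
\end{lemma}
\begin{proof}
Take a spoke from $c$ to $u$ in a ball of radius $r$, and a spoke from $c'$ to $u'$ in a ball of radius $r'$ of an independent chain. If they come within distance $\eta$, exchanging their tails gives $d(c,u')+d(c',u)\le r+r'+2\eta$. By independence, the left side exceeds $r+r'+2\sigma$.
\end{proof}

\begin{lemma}\label{lem:minor}
Suppose the edges of $K_h$ are mapped to walks in a graph $H$, consistently at their ends, so that disjoint edges receive vertex-disjoint walks. If $h\ge j^2$, then $H$ has a $K_j$ minor. If $K_h$ is mapped continuously to a surface of Euler genus $g$ so that disjoint edges have disjoint images, then $h=O(g+1)$.
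\end{lemma}
\begin{proof}
Name $j$ vertices $1,\dots,j$, and name one further vertex $\langle i,i'\rangle$ for each ordered pair $i\ne i'$. Let $T_i$ be the union of the walks from $i$ to the vertices $\langle i,i'\rangle$. These sets are connected and pairwise disjoint. The walk from $\langle i,i'\rangle$ to $\langle i',i\rangle$ joins $T_i$ to $T_{i'}$. It avoids all other sets $T_{i''}$ and all other such walks. This gives the minor.

On a surface, perturb the map to a piecewise linear one, which by compactness preserves disjointness. Its image is an embedded graph, and a clique minor of such a graph has order $O(\sqrt{g+1})$.
\end{proof}

The two lemmas show that $\hh(t)<j^2$ in $K_j$-minor-free graphs, which proves (b).

\subsection{Unweighted Disk Graphs}

Write $|uv|$ for the distance between the centers of two disks in the ambient space, and $r_u$ for the radius of $u$. Then $d(u,v)\le1$ exactly when $|uv|\le r_u+r_v$. Draw each edge as a shortest curve between the centers.

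Suppose the drawings of two edges $vw$ and $v'w'$ meet. Then both $|vw'|+|v'w|$ and $|vv'|+|ww'|$ are at most $|vw|+|v'w'|$, which is at most the sum of the four radii. So one of $d(v,w')$ and $d(v',w)$ is at most $1$, and one of $d(v,v')$ and $d(w,w')$ is at most $1$. In each of the four combinations,
\[d(v,w')+d(v',w)\le3.\]

Now suppose $vw$ lies, in this order, on a spoke from $c$ to $u$. Suppose $v'w'$ lies, in this order, on a spoke from $c'$ to $u'$ of an independent chain. Exchanging tails gives
\[d(c,u')+d(c',u)\le d(c,u)+d(c',u')+1.\]
However, $u'$ lies outside a ball around $c$ that contains $u$. Distances are integers, so $d(c,u')\ge d(c,u)+1$. Likewise $d(c',u)\ge d(c',u')+1$, a contradiction.

By Observation~\ref{obs:spread}, every trace has at least one edge, so its drawing is a union of drawn edges. Independent traces therefore have disjoint drawings. Lemma~\ref{lem:minor} gives $\hh(t)=O(g+1)$, which proves (c).

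\subsection{Weighted Graphs of Fat Objects}

Let the ambient surface $\Sigma$ have Euler genus $g$ and doubling dimension $D$, and fix $\alpha\ge1$. Each vertex $v$ is a path-connected object with a center and a \emph{size} $r_v>0$. The object contains the disk of radius $r_v$ about its center and is contained in the disk of radius $\alpha r_v$. An edge $uv$ has weight between $|uv|/\alpha$ and $\alpha|uv|$. This covers disks and squares of arbitrary sizes with any $\ell_p$ weights. It also covers disks on a fixed compact surface at any scale.

All vertices on traces are within graph distance $4t^2\sigma$ of $x_1$. Their centers therefore lie in a disk of $\Sigma$ of radius $4\alpha t^2\sigma$. Put $r_0=\sigma/(2\alpha^2)$, and cover this disk by $(2\alpha t)^{O(D+1)}$ sets of diameter at most $r_0$.

Call an object \emph{large} if its size is at least $r_0$. Two large objects centered in the same covering set intersect, and their graph distance is at most $\alpha r_0\le\sigma$. By Lemma~\ref{lem:trace}, any two traces through large objects of one covering set share an index. Deleting the two indices of one such trace removes them all. After doing this for every covering set, we have a clique whose traces use only small objects.

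Draw each edge of these traces inside the union of its two objects. If the drawings of two independent traces met, two small objects on them would intersect. Their graph distance would be at most $\alpha\cdot2\alpha r_0=\sigma$, contrary to Lemma~\ref{lem:trace}. By Lemma~\ref{lem:minor},
\[\hh(t)\le(2\alpha t)^{O(D+1)}+O(g+1).\]
This proves (d).

\subsection{Locally Euclidean Graphs with Planar Spanners}

The graphs of \cite{BFI} have their vertices in the plane and come with positive constants $c_1,\dots,c_4,\alpha$. Points at Euclidean distance at most $c_1$ are adjacent, and edges have Euclidean length at most $c_2$. Each weight is between $c_3$ and $c_4$ times the Euclidean length. Finally, the graph has a planar $\alpha$-spanner.

If $\sigma\ge2\alpha c_2c_4$, replace each edge of each trace by a shortest path in the spanner. Independent traces remain disjoint, so $h<25$ by Lemma~\ref{lem:minor}. Otherwise $\sigma=O(1)$. By Observation~\ref{obs:spread}, the Euclidean distances between the $x_i$ are then at least $\min(c_1,\sigma/c_4)=\Omega(\sigma)$ and at most $O(t^2\sigma)$. Hence $h=O(t^4)$. This proves (e) and completes the proof of Theorem~\ref{thm:examples}. \qed

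\section{A Characterization and Lower Bounds}\label{sec:limits}

In this section we make no standing assumption on $\hh$. Note that Lemmas~\ref{lem:sandwich} and~\ref{lem:sep} hold in every finite metric space.

\begin{theorem}\label{thm:iff}
A class of finite metric spaces has polynomial ball expansion if and only if there are constants $c,C>0$ with the following property. For all $R>0$ and $\eps\in(0,1]$, every list of $n\ge2$ points in a member of the class has an $(R,\eps R)$-separator of size at most $C\eps^{-C}n^{1-c}$.
\end{theorem}
\begin{proof}
If $\hh(t)\le(2t)^a$, apply Lemma~\ref{lem:sep} with $T=\lceil n^{1/(10a+4)}\rceil$. The first term of the bound is $O(\eps^{-O(a)}\sqrt n\log^2n)$, and the second is $O(n^{1-1/(10a+4)}\log n)$.

Conversely, take a $t$-shallow ball clique of scale $R$ and large even order $h$. Fix a cubic expander on its indices and keep only the chains that correspond to its edges. Pad each chain to exactly $t$ balls by repeating its last ball and point. Let $F$ list the points of these chains, with each $x_i$ listed once. Then $F$ is the vertex set of a subdivision of the expander, and $ht\le|F|\le3ht$.

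Take an $(R,R/t)$-separator of $F$. Call a chain \emph{mixed} if it has points on both sides. There are $\Omega(h)$ mixed chains. Indeed, if fewer than $h/100$ are mixed, then each side contains $\Omega(h)$ entire chains. Each side then contains $\Omega(h)$ of the $x_i$, and the claim follows from expansion.

Each mixed chain has a ball $B$ that meets both sides, so $B^{+R/t}$ contains a point of $Z$. A chain through that point must share an index with the mixed chain. Each point of $Z$ thus serves at most five mixed chains. Hence $\Omega(h)\le|Z|\le Ct^C(3ht)^{1-c}$, which bounds $h$ by a polynomial in $t$.
\end{proof}

\begin{proposition}\label{prop:hard}
The $k$-median problem is APX-hard on a class of metrics with $\hh(t)\le16^t$.
\end{proposition}
\begin{proof}
Given a cubic graph on $n$ vertices, put adjacent vertices at distance $1$ and all other pairs at distance $2$. In a ball clique of order at least $4$, no ball is the whole space, so each ball lies in a closed neighborhood. The $x_i$ are therefore distinct and within $2t$ hops of $x_1$, which gives $h\le16^t$.

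Make every vertex a client and a facility, and let $k\ge n/4$ be the domination number. The optimum is $n-k$. A $(1+\eps)$-approximation leaves at most $\eps n$ vertices undominated, so it yields a dominating set of size at most $(1+4\eps)k$. We can try every $k$, and dominating set is APX-hard in cubic graphs \cite{AK}.
\end{proof}

\noindent\textbf{Unit-ball graphs.} In $\mathbb R^3$, the edges of a complete graph can be drawn as curves of prescribed large lengths that stay far apart except near common ends. Placing unit balls along the curves realizes any finite metric, up to scaling and arbitrarily small distortion. So with clients and facilities at the original points, unit-ball graphs inherit the APX-hardness of general metrics. They also inherit the $\Omega(\log|P|)$ lower bound of \cite{Baker} for coresets made of input points.

\section{Conclusion and Open Questions}

One condition on the balls of a metric space gives both a PTAS and small coresets for $(k,z)$-clustering. It covers doubling metrics, minor-free graphs, disk graphs and weighted graphs of fat objects, and the algorithm is the same for all of them.

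Three questions remain. First, we do not know what happens for $\hh(t)=2^{O(t^\gamma)}$ with $1/2\le\gamma<1$. Second, our swap size is exponential in a power of $1/\eps$, and we do not know whether polynomial ball expansion allows running time $f(\eps)|X|^{O(1)}$. Third, our analysis counts hubs without weighing them, so it does not cover facility location with nonuniform opening costs.

\end{document}
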